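\documentclass[10pt,final,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rg}{\operatorname{Range}\Gamma}
\newcommand{\J}{J_\Psi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dL}{\delta\Lambda}

\begin{document}
\title{A uniformly convergent matricial algorithm for multivariate spectral estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramponi, Ferrante and Pavon proved that a Newton iteration with backtracking solves the Hellinger spectrum approximation problem for every bounded coercive prior. We give a matricial Newton algorithm whose rate depends \emph{only on the order $n$ of the filter bank}. In $O(\sqrt n\log(n/\varepsilon))$ steps it returns an exactly feasible spectrum that is optimal within $\varepsilon$, relative to the total power. This holds for all pole locations, all feasible covariances and all integrable priors, including singular ones. For bounded coercive priors, $O(\sqrt n\log(n\kappa)+\log\log(1/\varepsilon))$ steps solve the dual problem, where $\kappa$ is an explicit condition number. We also show that the backtracking algorithm takes $O(\kappa+\log\log(1/\varepsilon))$ steps, and that it can need $\Omega(\sqrt\kappa)$ steps even for $n=2$.
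\end{abstract}

\section{Introduction}

In the THREE approach to spectral estimation \cite{BGL,GL}, the data are passed through a bank of filters. Among the spectra that reproduce the covariance of the output, one selects the closest to a prior. This is a convex problem with a finite-dimensional dual. For vector processes, Ferrante, Pavon and Ramponi \cite{FPR} measured closeness by a matrix Hellinger distance, and showed that the dual has a unique solution when the prior is bounded and coercive. The main theorem of Ramponi, Ferrante and Pavon \cite{RFP} states that a matricial Newton iteration with backtracking converges to this solution. Its proof applies the analysis of \cite[Section 9.5.3]{BV} with constants obtained by compactness, so it gives no explicit iteration count. Robustness with respect to the number and location of the poles is listed there as an open problem.

Globally convergent Newton algorithms were later given for other divergences \cite{FMP,Zorzi}. For the scalar Kullback--Leibler problem, the Pavon--Ferrante iteration is known to converge globally to its set of fixed points \cite{Baggio}. Poor behavior of Newton's method near the boundary of the dual domain has motivated continuation methods \cite{Enqvist,ZhuLiu}, and recent work lowers the cost of each Newton step \cite{ChengZhu}. We know of no explicit bound on the number of steps for the Hellinger problem.

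Our main result, Theorem \ref{main}, gives a bound in which the data enter only through the order of the filter, and it removes the boundedness and coercivity assumptions on the prior. A change of algorithm is necessary for this. Theorem \ref{lower} shows that, for a fixed two-pole filter, the algorithm of \cite{RFP} can take arbitrarily many steps to reach a fixed relative accuracy.

Several ingredients are known. The short-step path-following scheme and its analysis are those of Nesterov and Nemirovskii \cite{NN}. Compatibility of $\tr CX^{-1}$ with the log-determinant barrier is due to Faybusovich and Tsuchiya \cite{FT}; see also \cite{FZ}. Representing positive spectra by positive matrices is standard \cite{GHNV}. Our lower bound uses the jamming of affine scaling at a curved boundary, found by Vanderbei \cite{Vanderbei} and Muramatsu \cite{Muramatsu}. We add a closed-form starting point that eliminates all dependence on the data, a way of recovering an exactly feasible spectrum at each step, a self-concordance inequality for the Hellinger dual itself, and a quantitative jamming estimate for that dual.

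Section II states the problem. Section III brings the constraint to a normal form, and Section IV studies the dual functional. The algorithm is described in Section V and analyzed in Section VI. Section VII gives upper and lower bounds for the backtracking algorithm.

\section{Spectrum approximation in the Hellinger distance}

Integrals without limits are over the unit circle, with measure $d\vartheta/2\pi$. We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the spectral, Frobenius and trace norms, and $\|\cdot\|_\infty$ for the maximum of the spectral norm on the circle. A \emph{spectrum} is an integrable function with positive semidefinite $m\times m$ values. The bounded coercive spectra form the set $\cS$.

Let $G(z)=(zI-A)^{-1}B$, with $A\in\mathbb C^{n\times n}$ stable, $B\in\mathbb C^{n\times m}$ of rank $m$, and $(A,B)$ reachable. Given $\Sigma>0$, a spectrum $\Phi$ is \emph{feasible} if
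\[
\Gamma(\Phi):=\int G\Phi G^*=\Sigma .
\]
As in \cite{RFP}, we assume that some $\Phi_0\in\cS$ is feasible, and we change the state basis so that $\Sigma=I$. The real span of the matrices $\Gamma(\Phi)$ is denoted by $\Rg$. Its orthogonal complement consists of the Hermitian $\Lambda$ with $G^*\Lambda G\equiv0$ \cite[Section III]{RFP}.

The Hellinger distance \cite{FPR} is the least $L^2$ distance between square factors of two spectra. With $W_\Psi=\Psi^{1/2}$, it is given by
\[
d_H(\Psi,\Phi)^2=\int\left[\tr\Psi+\tr\Phi-2\tr(W_\Psi^*\Phi W_\Psi)^{1/2}\right].
\]
Given any spectrum $\Psi$, the \emph{prior}, we wish to approach $d_\star:=\inf d_H(\Psi,\Phi)$, the infimum being over feasible $\Phi$. The dual problem is to minimize
\[
\J(\Lambda)=\tr\int Q_\Lambda^{-1}\Psi+\tr\Lambda,\qquad Q_\Lambda=I+G^*\Lambda G,
\]
over $\cL=\{\Lambda\in\Rg: Q_\Lambda>0\text{ on the circle}\}$. Put $J_\star=\inf_{\cL}\J$. For feasible $\Phi$ and $\Lambda\in\cL$,
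\begin{equation}\label{gap}
\begin{split}
\gap(\Phi,\Lambda)&:=d_H(\Psi,\Phi)^2-\tr\int\Psi+\J(\Lambda)\\
&=\int\left[\tr Q_\Lambda^{-1}\Psi+\tr Q_\Lambda\Phi-2\tr(W_\Psi^*\Phi W_\Psi)^{1/2}\right]\ge0 .
\end{split}
\end{equation}
The inequality follows from $\tr(W_\Psi^*\Phi W_\Psi)^{1/2}=\|W_\Psi^*\Phi^{1/2}\|_1\le\|Q_\Lambda^{-1/2}W_\Psi\|_F\|Q_\Lambda^{1/2}\Phi^{1/2}\|_F$. If $\Psi\in\cS$, then $\J$ has a unique minimizer $\Lambda_\star\in\cL$, and the optimal spectrum is $Q_{\Lambda_\star}^{-1}\Psi Q_{\Lambda_\star}^{-1}$ \cite[Theorem 7.7]{FPR}.

Errors will be measured against the total power
\[
\cE=\tr\int\Psi+p,\qquad p=\inf\Big\{\tr\int\Phi:\ \Phi\text{ feasible}\Big\}\ge\frac{n}{\|G\|_\infty^2}>0 .
\]
This is the natural scale, since $d_\star^2\le\cE\le3\tr\int\Psi+2d_\star^2$.

For a function $f$ with positive definite Hessian, let $\|h\|_x^2=\delta^2f(x;h,h)$. If $\Delta$ is the Newton step at $x$, the \emph{decrement} $\lambda=\|\Delta\|_x$ equals the dual norm of the gradient, and $\delta f(x;\Delta)=-\lambda^2$. The \emph{backtracking algorithm} of \cite{RFP} fixes $\alpha\in(0,1/2)$ and starts from $\Lambda=0$. It moves from $\Lambda$ to $\Lambda+\tau\Delta$, where $\Delta$ is the Newton step of $\J$ and $\tau$ is the first of $1,\frac12,\frac14,\dots$ such that
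\begin{equation}\label{armijo}
\Lambda+\tau\Delta\in\cL,\qquad \J(\Lambda+\tau\Delta)<\J(\Lambda)-\alpha\tau\lambda^2 .
\end{equation}

\section{Feasibility and extended covariances}

Let $[U_0\ U_1]$ be unitary, with the columns of $U_1$ spanning the range of $B$, and let $V_0=A^*U_0$. From $zG=AG+B$ we get $V_0^*G=zU_0^*G$. Since $\Gamma(\Phi_0)=I$, it follows that $V_0^*V_0=I$. Complete $V_0$ to a unitary matrix $[V_0\ V_1]$, put $\nu=n+m\le 2n$, and define
\[
K(z)=\begin{bmatrix}V_0^*G\\V_1^*G\\zU_1^*G\end{bmatrix}=T\begin{bmatrix}G\\I\end{bmatrix},\qquad
T=\begin{bmatrix}V_0^*&0\\V_1^*&0\\U_1^*A&U_1^*B\end{bmatrix}.
\]
The $\nu\times\nu$ matrix $T$ is invertible. With
\[
E=[V_0\ \ V_1\ \ 0],\qquad F=[U_0\ \ 0\ \ U_1],\qquad C=[0\ \ I]\,T^{-1},
\]
we have $ET=[I\ 0]$ and $FT=[A\ B]$. Hence $EK=G$, $FK=zG$ and $CK=I$.

Partition Hermitian $\nu\times\nu$ matrices into blocks of sizes $n-m$, $m$, $m$. Let $\cX_0$ be the space of those whose $(2,3)$ block is zero. Its orthogonal complement $\cN$ consists of those that vanish outside the blocks $(2,3)$ and $(3,2)$. Finally, set
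\[
X_\circ=C^*C,\qquad D=(X_\circ)_{23},\qquad \cX=X_\circ+\cX_0,\qquad \cZ=\{Z=Z^*:EZE^*=FZF^*\}.
\]

\begin{proposition}\label{normal}
The normal form has these properties.
\begin{enumerate}
\item For every spectrum $\Phi$, the matrix $\int K\Phi K^*$ lies in $\cZ$. It lies in $I+\cN\subset\cZ$ if and only if $\Phi$ is feasible.
\item Every positive definite $Z\in\cZ$ equals $\int K\Phi_ZK^*$ for an explicit rational $\Phi_Z\in\cS$.
\item For $X\in\cX$ there is a unique $\Lambda(X)\in\Rg$, affine in $X$, with $K^*XK=Q_{\Lambda(X)}$. Moreover $\tr\Lambda(X)=\tr(X-X_\circ)$, and $X>0$ implies $\Lambda(X)\in\cL$.
\item $p=\tr X_\circ-2\|D\|_1$, and $\tr(X-X_\circ)\ge-p$ for all $X\in\cX$ with $X>0$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
1) For $Z=\int K\Phi K^*$ we have $EZE^*=FZF^*=\Gamma(\Phi)$. The equations $EZE^*=FZF^*=I$ say that $Z$ agrees with $I$ outside the blocks $(2,3)$ and $(3,2)$.

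2) This is the maximum entropy construction \cite{G2}. Write
\[
T^{-1}ZT^{-*}=\begin{bmatrix}I\\L\end{bmatrix}\Pi\begin{bmatrix}I&L^*\end{bmatrix}+\begin{bmatrix}0&0\\0&\Omega\end{bmatrix},\qquad \Pi>0,\quad\Omega>0,
\]
and put $A_L=A+BL$. The condition $Z\in\cZ$ reads $\Pi=A_L\Pi A_L^*+B\Omega B^*$. By reachability, $A_L$ is stable. The function $W=(I-LG)^{-1}\Omega^{1/2}$ satisfies $GW=(zI-A_L)^{-1}B\Omega^{1/2}$ and $W=LGW+\Omega^{1/2}$. Thus $W$ and $W^{-1}$ are bounded, $\int GW=0$, and $\int GWW^*G^*=\Pi$. So $\Phi_Z=WW^*$ has the required property.

3) Every element of $\cX_0$ has the form $E^*P_1E+F^*P_2F$ with $P_1,P_2$ Hermitian. If $X-X_\circ$ is this element, then $K^*XK=I+G^*(P_1+P_2)G$ and $\tr(X-X_\circ)=\tr(P_1+P_2)$. Let $\Lambda(X)$ be the orthogonal projection of $P_1+P_2$ on $\Rg$. The projection preserves the trace because $I\in\Rg$. Uniqueness holds because $\Lambda\mapsto G^*\Lambda G$ is injective on $\Rg$. The last claim holds because $CK=I$ forces $K$ to have full column rank.

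4) If $\Phi$ is feasible and $Z=\int K\Phi K^*$, then $\|Z_{23}\|\le1$ and
\[
\tr\int\Phi=\tr X_\circ Z=\tr X_\circ+2\operatorname{Re}\tr DZ_{23}^* .
\]
By 2), every $Z_{23}$ of norm less than one occurs. This gives the formula for $p$. Also $\tr(X-X_\circ)=\tr Z(X-X_\circ)\ge-\tr\int\Phi$, and we take the infimum over $\Phi$.
\end{IEEEproof}

\section{Properties of the functional $\J$}

For $\Lambda\in\cL$ and $\dL\in\Rg$, write
\[
Q=Q_\Lambda,\qquad H=G^*\dL\,G,\qquad R=Q^{-1/2}HQ^{-1/2},\qquad \rho=\|R\|_\infty,
\]
and let $\|\dL\|_\Lambda^2=\delta^2\J(\Lambda;\dL,\dL)$.

\begin{lemma}\label{taylor}
For every prior, $|\delta^3\J(\Lambda;\dL,\dL,\dL)|\le3\rho\|\dL\|_\Lambda^2$. Moreover,
\begin{equation}\label{sandwich}
\frac{\|\dL\|_\Lambda^2}{2(1+\rho)}\le \J(\Lambda+\dL)-\J(\Lambda)-\delta\J(\Lambda;\dL)\le\frac{\|\dL\|_\Lambda^2}{2(1-\rho)} .
\end{equation}
The left inequality holds whenever $\Lambda+\dL\in\cL$. The right one holds when $\rho<1$, in which case $\Lambda+\dL\in\cL$.
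\end{lemma}

\begin{IEEEproof}
Let $\tilde\Psi=Q^{-1/2}\Psi Q^{-1/2}\ge0$. Then $\tr(Q+H)^{-1}\Psi=\tr\tilde\Psi(I+R)^{-1}$. So the variation of order $k\ge2$ is $(-1)^kk!\tr\int\tilde\Psi R^k$, and the middle term of (\ref{sandwich}) is $\tr\int\tilde\Psi R^2(I+R)^{-1}$. All claims follow from $-\rho I\le R\le\rho I$.
\end{IEEEproof}

The next lemma is the basic estimate of \cite{NN}. We include the proof because we need a version that assumes self-concordance only along the step.

\begin{lemma}\label{newton}
Let $f$ be $C^3$, with positive definite Hessian, on an open subset of a finite-dimensional affine space. Let $\Delta$ and $\lambda$ be the Newton step and decrement at $x$. Suppose that $M\lambda<1$, that the segment $[x,x+\Delta]$ lies in the domain, and that $|\delta^3f(y;h,h,h)|\le2M\|h\|_y^3$ for all $y$ on the segment and all $h$. Then the decrement $\lambda_+$ at $x+\Delta$ satisfies $M\lambda_+\le(M\lambda)^2/(1-M\lambda)^2$.
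\end{lemma}

\begin{IEEEproof}
Scale $f$ so that $M=1$, and let $f''_s$ and $\|\cdot\|_s$ be the Hessian and norm at $x+s\Delta$. A symmetric trilinear form on a Euclidean space attains its norm on the diagonal \cite[Appendix 1]{NN}. Hence $|\frac{d}{ds}\|h\|_s^2|\le2\|\Delta\|_s\|h\|_s^2$. Taking $h=\Delta$ gives $\|\Delta\|_s\le\lambda/(1-s\lambda)$, and then
\[
(1-s\lambda)^2f''_0\le f''_s\le(1-s\lambda)^{-2}f''_0 .
\]
The new gradient is $\int_0^1(f''_s-f''_0)\Delta\,ds$, whose dual norm at $x$ is at most $\lambda^2/(1-\lambda)$. Passing to the dual norm at $x+\Delta$ costs a factor of at most $1/(1-\lambda)$.
\end{IEEEproof}

For the rest of this section, $\Psi\in\cS$. Let $\Psi\ge\psi_-I$ and $\Phi_0\ge\phi_-I$, with $\psi_-,\phi_->0$, where $\Phi_0\in\cS$ is any feasible spectrum. Let $z_1,\dots,z_n$ be the eigenvalues of $A$. Define
\begin{equation}\label{kappa}
\beta=\sum_{i=1}^n\frac{1+|z_i|}{1-|z_i|},\qquad \cE_0=\tr\int(\Psi+\Phi_0),\qquad
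\kappa=\frac{\beta^2\cE_0^2}{\psi_-\phi_-},\qquad M=12\sqrt{\frac{\kappa}{\cE_0}} .
\end{equation}
Note that $M^{-2}\le\psi_-\le\cE\le\cE_0$.

We use the inequality of Borwein and Erd\'elyi \cite{BE}. If $f$ is a polynomial of degree at most $N$ divided by $\prod_{i=1}^N(z-a_i)$, with $|a_i|\ne1$, then on the circle
\[
|f'(z)|\le\max\Big\{\sum_{|a_i|>1}\frac{|a_i|^2-1}{|a_i-z|^2},\ \sum_{|a_i|<1}\frac{1-|a_i|^2}{|a_i-z|^2}\Big\}\|f\|_\infty .
\]
Let $Y=cI+G^*\Lambda G$, with $c$ real and $\Lambda$ Hermitian. Apply the inequality to $v^*Yv$ for constant unit vectors $v$, with poles $z_i$ and $1/\bar z_i$; poles at infinity are a limiting case. With a dot for $d/d\vartheta$, this gives
\begin{equation}\label{bern}
\|\dot Y\|_\infty\le\beta\|Y\|_\infty .
\end{equation}

\begin{theorem}\label{sc}
Let $\cL_0=\{\Lambda\in\cL:\J(\Lambda)\le\J(0)\}$. For $\Lambda\in\cL_0$ and $\dL\in\Rg$,
\[
\rho\le\tfrac23M\|\dL\|_\Lambda,\qquad |\delta^3\J(\Lambda;\dL,\dL,\dL)|\le2M\|\dL\|_\Lambda^3 .
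\]
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{taylor}, it suffices to prove the first inequality. Let $\bar q=\|Q\|_\infty$, and let $r(\vartheta)$ be the largest eigenvalue of $R$. Changing the sign of $\dL$ if necessary, we may assume that $\max r=\rho>0$. The function $r=\max_u u^*Hu/u^*Qu$ is Lipschitz.

Fix a point where $r$ is differentiable, and a maximizer $u$ there with $u^*Qu=1$. With $u$ held fixed, the nonnegative function $r-u^*Hu/u^*Qu$ vanishes at this point. Therefore $\dot r=u^*(\dot H-r\dot Q)u$. Apply (\ref{bern}) to $H-cQ$, where the constant $c$ is the value of $r$ at the point. Since $\|H\|_\infty\le\rho\bar q$ and $|c|\le\rho$, we obtain
\[
|\dot r|\le2\beta\rho\bar q\,|u|^2 .
\]
Also $1\le\bar q|u|^2$. The vector $Q^{1/2}u$ is a unit eigenvector of $R$ for the eigenvalue $r$, so
\[
g:=\tr Q^{-1}R^2\ge r^2|u|^2 .
\]
The maximum of a periodic function is at most its mean plus half its total variation. Applied to $|r|^3$, this gives
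\[
\rho^3\le\int|r|^3+3\pi\int r^2|\dot r|\le(1+6\pi\beta)\rho\bar q\int g\le20\beta\rho\bar q\int g .
\]
Since $\|\dL\|_\Lambda^2=2\tr\int\Psi Q^{-1/2}R^2Q^{-1/2}\ge2\psi_-\int g$, we conclude that
\[
\rho^2\le\frac{10\beta\bar q}{\psi_-}\|\dL\|_\Lambda^2 .
\]

It remains to bound $\bar q$. If $\|Q\|$ is largest at $\vartheta_0$, then (\ref{bern}) gives $\|Q\|\ge\bar q(1-\beta|\vartheta-\vartheta_0|)$. Hence $\bar q\le2\pi\beta\tr\int Q$. On $\cL_0$ we have $\tr\Lambda\le\tr\int\Psi$, so
\[
\phi_-\tr\int Q\le\tr\int Q\Phi_0=\tr\int\Phi_0+\tr\Lambda\le\cE_0 .
\]
Therefore $\rho^2\le20\pi(\kappa/\cE_0)\|\dL\|_\Lambda^2\le\frac49M^2\|\dL\|_\Lambda^2$.
\end{IEEEproof}

\begin{proposition}\label{local}
Let $\Delta$ and $\lambda$ be the Newton step and decrement of $\J$ at $\Lambda\in\cL_0$. Put $e(\Lambda)=20M^2(\J(\Lambda)-J_\star)$.
\begin{enumerate}
\item If $0<\tau\le1/(1+M\lambda)$, then $\Lambda+\tau\Delta\in\cL$ and $\J(\Lambda+\tau\Delta)\le\J(\Lambda)-\tau\lambda^2/2$.
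\item If $M\lambda\le1/4$, then $\J(\Lambda)-J_\star\le\lambda^2$, $\Lambda+\Delta\in\cL_0$, and $M\lambda_+\le\frac{16}9(M\lambda)^2$.
\item If $e(\Lambda)\le1/2$, then $\Lambda+\Delta\in\cL_0$, $e(\Lambda+\Delta)\le e(\Lambda)^2$, and $\|Q_{\Lambda_\star}^{-1/2}Q_\Lambda Q_{\Lambda_\star}^{-1/2}-I\|_\infty^2\le e(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
1) Use the right side of (\ref{sandwich}) with $\dL=\tau\Delta$. Here $1-\rho\ge1-\tau M\lambda\ge\tau$.

2) If $\Lambda+\dL\in\cL$ and $s=\|\dL\|_\Lambda$, the left side of (\ref{sandwich}) gives
\[
\J(\Lambda)-\J(\Lambda+\dL)\le\lambda s-\frac{s^2}{2(1+Ms)} .
\]
This is at most $\lambda s-s^2/4\le\lambda^2$ when $Ms\le1$, and at most $s(\lambda-\frac1{4M})\le0$ otherwise. The right side of (\ref{sandwich}) gives $\J(\Lambda+\Delta)\le\J(\Lambda)$. By convexity the whole step lies in $\cL_0$, and Lemma \ref{newton} applies.

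3) By 1), $e(\Lambda)\ge10(M\lambda)^2/(1+M\lambda)$. Thus $M\lambda\le1/4$ and $(M\lambda)^2\le e(\Lambda)/8$. Applying 2) at $\Lambda$ and at $\Lambda+\Delta$,
\[
e(\Lambda+\Delta)\le20(M\lambda_+)^2\le20\left(\tfrac{16}9\right)^2\frac{e(\Lambda)^2}{64}\le e(\Lambda)^2 .
\]
Finally, use (\ref{sandwich}) at $\Lambda_\star$ with $\dL=\Lambda-\Lambda_\star$. It gives $e(\Lambda)\ge10\rho^2/(1+\rho)$, whence $\rho^2\le e(\Lambda)/8$.
\end{IEEEproof}

\section{A matricial path-following algorithm}

\subsection{Description of the iteration}

The prior is again arbitrary. On the positive definite matrices in $\cX$, consider
\[
f_t(X)=t\,\J(\Lambda(X))-\log\det X .
\]
Set
\begin{equation}\label{start}
t_0=\frac1{4\nu\cE},\qquad \theta=\frac1{8\sqrt\nu},\qquad
X_0=\begin{bmatrix}t_0^{-1}I&0&0\\0&\varphi(DD^*)&D\\0&D^*&\varphi(D^*D)\end{bmatrix},
\end{equation}
where $\varphi(x)=\frac1{2t_0}+\big(\frac1{4t_0^2}+x\big)^{1/2}$. These quantities are explicit by Proposition \ref{normal}. For $k=0,1,\dots$:
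\begin{enumerate}
\item Compute the Newton step $\Delta_k\in\cX_0$ of $f_{t_k}$ at $X_k$. Put $\Lambda_k=\Lambda(X_k)$.
\item Set $X_{k+1}=X_k+\Delta_k$ and $t_{k+1}=(1+\theta)t_k$.
\item Let $\bar\Lambda_k$ have the least value of $\J$ among $\Lambda_k$, $\bar\Lambda_{k-1}$, and the result of a full Newton step for $\J$ from $\bar\Lambda_{k-1}$. Here $\bar\Lambda_{-1}=0$, and the last candidate is discarded if it is undefined or outside $\cL$.
\end{enumerate}
Step 3 does not affect the other two. It serves only to obtain quadratic convergence for coercive priors. There is no line search, and $\kappa$ need not be known.

\subsection{Computation of the Newton step}

Drop the index $k$, and write $Q=K^*XK$, $H=K^*\Delta K$ and $\Phi=Q^{-1}\Psi Q^{-1}$. Modulo $\cN$, the gradient of $f_t$ is $t(I-\int K\Phi K^*)-X^{-1}$. The Newton equation for $\Delta\in\cX_0$ is therefore
\begin{equation}\label{neq}
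\int K\left(\Phi-Q^{-1}H\Phi-\Phi HQ^{-1}\right)K^*+\frac1t\,\Xi\ \in\ I+\cN,\qquad \Xi:=X^{-1}-X^{-1}\Delta X^{-1} .
\end{equation}
It forces $\Xi\in\cZ$. Since $A$ is stable, $\cZ$ has real dimension $\nu^2-n^2=2mn+m^2$. Substituting $\Delta=X-X\Xi X$ thus yields a linear system in $O(mn)$ unknowns, as in \cite{RFP}. The integrals are those of \cite[Section VI]{RFP} with $K$ in place of $G$. For rational priors, they reduce in the same way to Riccati and Lyapunov equations.

\subsection{Recovery of a feasible spectrum}

The spectrum $\Phi$ satisfies the constraint only approximately. To correct it, define
\begin{equation}\label{recover}
\begin{gathered}
W=Q^{-1}W_\Psi,\qquad W'=W-Q^{-1}HW,\qquad Y=\int KQ^{-1}H\Phi HQ^{-1}K^*,\\
Z=t^{-1}\Xi-Y,\qquad \hat\Phi=W'W'^*+\Phi_Z .
\end{gathered}
\end{equation}

\begin{lemma}\label{cert}
Suppose that the decrement $\lambda$ of $f_t$ at $X$ is at most $1/4$. Then $Z$ is a positive definite element of $\cZ$, the spectrum $\hat\Phi$ is feasible, and $\gap(\hat\Phi,\Lambda(X))\le(\nu+\sqrt\nu/4)/t$.
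\end{lemma}

\begin{IEEEproof}
Expanding $W'W'^*$ turns (\ref{neq}) into
\[
\int KW'W'^*K^*+Z\in I+\cN .
\]
In particular $Z\in\cZ$. Next, $Y\ge0$ and
\[
\tr XY=\tr\int W^*HQ^{-1}HW .
\]
This is half the second variation of $\J(\Lambda(X))$ along $\Delta$, so $t\tr XY\le\lambda^2/2$. Also $\|X^{-1/2}\Delta X^{-1/2}\|_F\le\lambda$. Hence
\[
tX^{1/2}ZX^{1/2}\ge(1-\lambda-\lambda^2/2)I>0 .
\]
By Proposition \ref{normal}, $\Phi_Z$ exists and $\hat\Phi$ is feasible.

Since $\hat\Phi\ge W'W'^*$,
\[
\tr(W_\Psi^*\hat\Phi W_\Psi)^{1/2}\ge\|W_\Psi^*W'\|_1\ge\operatorname{Re}\tr W^*QW' .
\]
Inserting this in (\ref{gap}) gives
\[
\gap(\hat\Phi,\Lambda(X))\le\tr\int(W-W')^*Q(W-W')+\tr\int Q\Phi_Z=\tr XY+\tr XZ .
\]
The right side equals $(\nu-\tr X^{-1}\Delta)/t$, and $|\tr X^{-1}\Delta|\le\sqrt\nu\,\lambda$.
\end{IEEEproof}

We write $\hat\Phi_k$ for the spectrum (\ref{recover}) at step $k$. It is coercive. It is bounded, or rational, whenever $\Psi$ is.

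\section{Proof of uniform convergence}

We first check that the starting point is well centered, whatever the data.

\begin{lemma}\label{init}
The matrix $X_0$ is a positive definite element of $\cX$, and the decrement of $f_{t_0}$ at $X_0$ is at most $1/4$.
\end{lemma}

\begin{IEEEproof}
Use the singular value decomposition of $D$. It reduces the lower right part of $X_0$, by a block diagonal unitary congruence, to a direct sum of matrices
\[
\begin{bmatrix}\varphi(d^2)&d\\d&\varphi(d^2)\end{bmatrix},\qquad\text{where}\quad\varphi(d^2)^2-d^2=\varphi(d^2)/t_0 .
\]
These are positive definite, and their inverses have diagonal entries $t_0$. Thus $X_0>0$ and $X_0^{-1}\in t_0I+\cN$.

Let $Q_0=K^*X_0K$. Modulo $\cN$, the gradient is $-t_0S$, where $S=\int KQ_0^{-1}\Psi Q_0^{-1}K^*\ge0$. The Hessian of $f_{t_0}$ dominates that of $-\log\det$, so
\[
\lambda\le t_0\|X_0^{1/2}SX_0^{1/2}\|_F\le t_0\tr X_0S=t_0\tr\int Q_0^{-1}\Psi .
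\]
Since $X_\circ-X_0\in\cX_0$, Proposition \ref{normal} gives
\[
\tr X_0^{-1}X_\circ=\nu+t_0\tr(X_\circ-X_0)\le\nu+t_0p .
\]
Hence $X_\circ\le(\nu+t_0p)X_0$, and so $I=K^*X_\circ K\le(\nu+t_0p)Q_0$. Using $t_0\tr\int\Psi\le\nu$, we obtain
\[
\lambda\le t_0(\nu+t_0p)\tr\int\Psi\le t_0\nu\cE=\tfrac14 .
\]
\end{IEEEproof}

\begin{theorem}\label{main}
Let $\Psi$ be any integrable, positive semidefinite prior, and let $\nu=n+m$.
\begin{enumerate}
\item The algorithm of Section V is well defined. For all $k$, $\Lambda_k\in\cL$ and $\hat\Phi_k$ is feasible.
\item We have $d_\star^2=\tr\int\Psi-J_\star$, and for all $k\ge0$,
\begin{equation}\label{rate}
\big(d_H(\Psi,\hat\Phi_k)^2-d_\star^2\big)+\big(\J(\Lambda_k)-J_\star\big)\le5\nu^2\cE\exp\Big(-\frac{k}{9\sqrt\nu}\Big).
\end{equation}
So both errors are at most $\varepsilon\cE$ once $k\ge9\sqrt\nu\log(5\nu^2/\varepsilon)$.
\item If $\Psi\in\cS$, let $k_0=\lceil9\sqrt\nu\log(28800\,\nu^2\kappa)\rceil$. Then for all $j\ge0$,
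\[
\J(\bar\Lambda_{k_0+j})-J_\star\le2^{-2^j}\cE,\qquad
\big\|Q_{\Lambda_\star}^{-1/2}Q_{\bar\Lambda_{k_0+j}}Q_{\Lambda_\star}^{-1/2}-I\big\|_\infty^2\le2^{-2^j}.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Fix $X>0$ in $\cX$ and a direction $\Delta\in\cX_0$. Let $a=\|X^{-1/2}\Delta X^{-1/2}\|_F$, and let $b^2$ be the second variation of $t\J(\Lambda(X))$ along $\Delta$. The second variation of $f_t$ is $a^2+b^2$. From $-aX\le\Delta\le aX$ we get $-aQ\le K^*\Delta K\le aQ$, that is, $\rho\le a$. Lemma \ref{taylor} then gives
\[
|\delta^3f_t(X;\Delta,\Delta,\Delta)|\le3ab^2+2a^3\le2(a^2+b^2)^{3/2}.
\]
So Lemma \ref{newton} applies to $f_t$ with $M=1$.

We show by induction that $X_k>0$ and that the decrement of $f_{t_k}$ at $X_k$ is at most $1/4$. Lemma \ref{init} is the case $k=0$. If the claim holds for $k$, then $-\frac14X_k\le\Delta_k\le\frac14X_k$, so the whole step consists of positive definite matrices. By Lemma \ref{newton}, the decrement of $f_{t_k}$ at $X_{k+1}$ is at most $1/9$. Now
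\[
\nabla f_{t_{k+1}}(X)=(1+\theta)\nabla f_{t_k}(X)+\theta X^{-1}.
\]
The dual norm of $X^{-1}$ is at most $\sqrt\nu$, and dual norms do not increase with $t$. The new decrement is therefore at most $(1+\theta)/9+\theta\sqrt\nu\le1/4$. Together with Lemma \ref{cert}, this proves 1).

Lemma \ref{cert} also gives
\[
\gap(\hat\Phi_k,\Lambda_k)\le\frac{5\nu}{4t_k}=5\nu^2\cE(1+\theta)^{-k},
\]
and $\log(1+\theta)\ge\theta/(1+\theta)\ge1/(9\sqrt\nu)$. The gap thus tends to zero, so (\ref{gap}) implies $d_\star^2=\tr\int\Psi-J_\star$. The left side of (\ref{rate}) is then $\gap(\hat\Phi_k,\Lambda_k)$, which proves 2).

For 3), note that $\bar\Lambda_k\in\cL_0$ and $\J(\bar\Lambda_k)\le\J(\Lambda_k)$. By (\ref{kappa}) and (\ref{rate}),
\[
e(\bar\Lambda_{k_0})\le14400\,\nu^2\kappa\exp\Big(-\frac{k_0}{9\sqrt\nu}\Big)\le\frac12 .
\]
Step 3 and Proposition \ref{local} now give $e(\bar\Lambda_{k_0+j})\le2^{-2^j}$. Both bounds follow, the first because $M^{-2}\le\cE$.
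\end{IEEEproof}

\begin{remark}
The argument also covers the Kullback--Leibler problem of \cite{GL}. Let $m=1$ and $\int\Psi=1$, and minimize $\int\Psi\log(\Psi/\Phi)$ over feasible $\Phi$. On all positive definite $n\times n$ matrices, use
\[
f_t(X)=t\Big(\tr X-\int\Psi\log Q\Big)-\log\det X,\qquad Q=G^*XG,
\]
with $t_0=1/4$, $X_0=4I$ and $\theta=1/(8\sqrt n)$. The initial decrement is at most $t_0\int\Psi=1/4$. With $r=G^*\Delta G/Q$, the second and third variations of $-\int\Psi\log Q$ are $\int\Psi r^2$ and $-2\int\Psi r^3$, so the induction above is unchanged.

The Newton equation says that $Z:=I-\Gamma(\Psi(1-r)/Q)$ equals $\Xi/t>0$. As $Z\in\Rg$, we have $Z=\Gamma(\Phi')$ for some $\Phi'\in\cS$ \cite[Section III]{RFP}. Then $\hat\Phi=\Psi(1-r)/Q+\Phi'$ is feasible. Every feasible spectrum has cost at least $\int\Psi\log Q+1-\tr X$, by $\log x\ge1-1/x$. The cost of $\hat\Phi$ exceeds this bound by at most
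\[
\int\Psi\,\big(-\log(1-r)-r\big)+\tr XZ\le\frac{1/16+n+\sqrt n/4}{t_k}\le6n\exp\Big(-\frac k{9\sqrt n}\Big).
\]
\end{remark}

\section{Complexity of the backtracking algorithm}

In this section, $\Lambda_k$ denotes the iterates of the algorithm of \cite{RFP}.

\subsection{An upper bound}

\begin{theorem}\label{upper}
Let $\Psi\in\cS$ and $k_1=\lceil5760\,\kappa/(\alpha(1-2\alpha)^2)\rceil$. Unless the backtracking algorithm has already reached $\Lambda_\star$, it satisfies $\J(\Lambda_{k_1+j})-J_\star\le2^{-2^j}\cE$ for all $j\ge0$.
\end{theorem}

\begin{IEEEproof}
All iterates lie in $\cL_0$. Put $\eta=(1-2\alpha)/4$. By Proposition \ref{local}, the accepted step has $\tau\ge1/(2(1+M\lambda))$. Each step with $M\lambda>\eta$ therefore lowers $\J$ by at least $2\alpha\eta^2/(5M^2)$. Since $\J(0)-J_\star=d_\star^2\le\cE_0$, there are at most $k_1$ such steps.

Suppose that $M\lambda\le\eta$. We have $2(1-\alpha)(1-\eta)=(1+4\eta)(1-\eta)>1$, so (\ref{sandwich}) shows that $\tau=1$ satisfies (\ref{armijo}). Proposition \ref{local} gives $2M\lambda_+\le(2M\lambda)^2$. Hence $M\lambda\le\eta$ persists, and at step $k_1+j$ we have $2M\lambda\le2^{-2^j}$. Finally, $\J-J_\star\le\lambda^2$ and $M^{-2}\le\cE$.
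\end{IEEEproof}

\subsection{A lower bound}

\begin{theorem}\label{lower}
There are a real filter $G$ with $n=2$ and $m=1$, for which $\Sigma=I$ is feasible, and a rational $\Psi_1\in\cS$, with the following property. For all sufficiently small $\mu>0$ and all $\alpha\in(0,1/2)$, the backtracking algorithm with prior $\Psi=\mu\Psi_1$ satisfies
\[
\J(\Lambda_k)-J_\star\ge\frac{\cE}{32}\qquad\text{for all }k\le\frac1{12000\sqrt\mu}.
\]
In this family $\kappa=O(1/\mu)$, so $\Omega(\sqrt\kappa)$ steps are needed.
\end{theorem}

\begin{IEEEproof}
\emph{The example.} Let $y=\cos\vartheta$ and $x_0=1/2$, and let $s_0>0$ be a small constant fixed below. By the Fej\'er--Riesz theorem, there is a real stable quadratic $a(z)$ with $|a|^2=(y-x_0)^2+s_0$ on the circle. Take
\[
G=\frac1a\begin{bmatrix}1\\z\end{bmatrix},\qquad\Psi_1=\frac1{|a|^2}.
\]
The companion realization of $G$ is reachable, and $\Phi_0=|a|^2$ is feasible. For small $\mu$ we have $\cE\le\cE_0\le1$, and (\ref{kappa}) gives $\kappa=O(1/\mu)$.

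The elements of $\Rg$ have linear coordinates $(c_0,c_1,c_2)$ in which
\[
q:=|a|^2Q_\Lambda=|a|^2+c_0+c_1\cos\vartheta+c_2\sin\vartheta,\qquad \J=\mu\int\frac1q+c_0 .
\]
Since $\J$ is even in $c_2$, every iterate has $c_2=0$. We may therefore write $q=(y-x)^2+s$, and the iteration starts at $(x_0,s_0)$. For $|x|<1$, membership in $\cL$ means $s>0$. Up to an additive constant,
\[
\J=\mu\int_{-1}^1\frac{\omega(y)\,dy}{(y-x)^2+s}+x^2+s,\qquad\omega(y)=\frac1{\pi\sqrt{1-y^2}} .
\]
At $(x,s)=(0,\mu)$ this expression is at most $\sqrt\mu+\mu$, which is below $1/32$ for small $\mu$. For $x\in[1/4,3/4]$ it is at least $1/16$. So it suffices to show that the iterates keep $x$ in this interval for the stated number of steps.

\emph{The Newton step.} Let $x\in[1/4,3/4]$ and $\xi=(y-x)/\sqrt s$. Write an increment of $q$ as $s(v-2u\xi)$, so that $(u,v)$ are linear coordinates. The increment moves $(x,s)$ to
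\begin{equation}\label{move}
\big(x+\sqrt s\,u,\ s(1+v-u^2)\big).
\end{equation}
Up to a constant, the new value of $\J$ is $w\,[g(u,v)+\gamma(u+\sigma v)]$, where
\[
w=\frac{\mu}{\sqrt{s(1-x^2)}},\qquad\gamma=2x\sqrt{1-x^2}\,\frac s\mu\ge0.48\,\frac s\mu,\qquad\sigma=\frac{\sqrt s}{2x},
\]
\[
g(u,v)=\frac1\pi\int_{|x+\sqrt s\xi|<1}\frac{\omega(x+\sqrt s\,\xi)}{\omega(x)}\,\frac{d\xi}{1+\xi^2+v-2u\xi} .
\]
Consider the rectangle $\mathcal R=\{|u|\le1/2,\ |v|\le1/4\}$. On $\mathcal R$, the last fraction and its first two derivatives in $(u,v)$ are $O(1/(1+\xi^2))$. The range $|y-x|>1/8$ contributes $O(\sqrt s)$, and dominated convergence applies to the rest. Hence, as $s\to0$,
\[
g\to(1+v-u^2)^{-1/2}\quad\text{in }C^2(\mathcal R),\text{ uniformly in }x .
\]
At the origin, the limit has gradient $(0,-1/2)$ and Hessian $\operatorname{diag}(1,3/4)$. Note that $g$ and $\sigma$ do not depend on $\mu$. We can therefore fix $s_0\le640^{-2}$, independently of $\mu$, such that for $s\le s_0$ we have $0<g\le2$ on $\mathcal R$, $|\nabla g(0)|\le1$, and the Newton step
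\[
(u,v)=-\nabla^2g(0)^{-1}\big(\nabla g(0)+\gamma(1,\sigma)\big)
\]
satisfies
\begin{equation}\label{dir}
|u+\gamma|\le\frac{1+\gamma}{100},\qquad\Big|v-\frac23\Big|\le\frac{1+\gamma}{100}.
\end{equation}
Let $(x_+,s_+)$ be the next iterate, given by (\ref{move}) with $(\tau u,\tau v)$ in place of $(u,v)$.

\emph{Case $\gamma\le100$.} Here $s\le210\mu$, and (\ref{dir}) gives $|u|\le102$ and $v\le2$. Since $\tau\le1$,
\[
s_+\le630\mu,\qquad|x_+-x|\le1500\sqrt\mu .
\]

\emph{Case $\gamma>100$.} Now (\ref{dir}) gives $u\le-98$ and $|v|\le|u|/50$. Put $\ell=\tau|u|$. At $\ell=2$, the point (\ref{move}) has first coordinate in $(0,1)$ and negative second coordinate, so it lies outside $\cL$. By convexity of $\cL$, the accepted step has $\ell<2$.

We claim that every $\ell\in[1/4,1/2]$ passes the test (\ref{armijo}). Indeed, $(\tau u,\tau v)\in\mathcal R$ gives a point of $\cL$, and $N:=-\gamma\tau(u+\sigma v)\ge24$. The change in $\J$ is at most $w(2-N)$, while $\tau\lambda^2\le w(1+N)$. The claim follows from $2-N<-(1+N)/2$.

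Halving from $\tau=1$ reaches this range of $\ell$ unless it stops earlier. Thus the accepted step has $1/4\le\ell<2$, and
\[
s_+\le s\big(1+\ell/50-\ell^2\big)\le0.95\,s,\qquad|x_+-x|\le2\sqrt s .
\]

\emph{Conclusion.} Take $630\mu\le s_0$. As long as the previous iterates have $x\in[1/4,3/4]$, the two cases give by induction
\[
s_k\le\max\{0.95^ks_0,\ 630\mu\}\le s_0
\]
and
\[
|x_k-x_0|\le\sum_{i<k}\big(2\sqrt{s_0}\,0.95^{i/2}+1500\sqrt\mu\big)\le\frac18+1500k\sqrt\mu .
\]
For $k\le1/(12000\sqrt\mu)$ the right side is at most $1/4$, so $x_k\in[1/4,3/4]$ and the induction continues.
\end{IEEEproof}

On the same family, Theorem \ref{main} guarantees an error below $\cE/32$ after $114$ steps, for every $\mu$.

\section{Conclusion}

The Hellinger spectrum approximation problem can be solved to a given relative accuracy in a number of Newton steps that depends only on the order of the filter bank. The positions of the poles, the conditioning of the covariance and the regularity of the prior do not enter. For coercive priors, quadratic convergence begins after a number of steps logarithmic in $\kappa$. For the backtracking algorithm, the worst case is a power of $\kappa$.

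We have not determined that power: Theorems \ref{upper} and \ref{lower} place the exponent between $1/2$ and $1$. We also do not know whether the factor $\sqrt n$ in Theorem \ref{main} can be reduced. Finally, as in \cite{RFP}, the analysis assumes exact evaluation of the integrals and exact linear algebra. The effect of rounding errors is not treated here.

\end{document}
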